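# Dynamical systems on K3 surfaces of Picard number one over number fields via an arrangement of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex K3 surface of Picard number one is expected to have no rational self-map of degree greater than one. We show that the corresponding statements fail over number fields and in the presence of a finite group. We construct a family of K3 surfaces with a group action of invariant Picard number one and an equivariant self-map of degree 9. Twisting gives K3 surfaces over number fields with Picard group $\mathbb Z$ and such a self-map defined over the ground field. The maps come from deforming an isogeny while flopping curves on only some of its sheets.

## 1. Introduction

By a *dynamical system* we mean a variety $X$ together with a dominant rational map $f:X\dashrightarrow X$. On K3 surfaces there are two classical sources of systems of degree $>1$: multiplication along the fibers of a genus one fibration, and isogenies of abelian surfaces acting on Kummer surfaces. Both require a divisor class which is not a multiple of the polarization. In dimension four this is not necessary, as Voisin's self-map of the variety of lines of a cubic fourfold shows [Voi].

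The basic question is whether Picard number one excludes such systems on K3 surfaces. For the very general complex polarized K3 surface, this is Conjecture 1 of Dedieu's paper [Ded]. Proofs have been proposed by Chen [Che] and by Karzhemanov and Konovalov [KK], although the question is listed as open in [EHK+, Problem 8]. We do not use these works.

There is an equivariant form of the question. Kühne and Roulleau [KR] obtained, from operators on line arrangements, K3 surfaces with a dynamical system that is semi-conjugated to the plane. These are double planes with a self-map commuting with the covering involution $\iota$, and they asked for other examples. If the branch sextic is singular, the lines through a singular point give a genus one fibration, and the fiberwise map $x\mapsto 2x-\iota(x)$ is an example. If the sextic is smooth, the $\iota$-invariant part of the Néron–Severi group has rank one. One is thus led to ask whether invariant Picard number one excludes equivariant self-maps.

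Our first result is that it does not.

**Theorem 1.** *There exist a non-isotrivial family $(Y_t)_{t\in\Delta}$ of projective K3 surfaces over a disc, a finite $2$-group $G$ acting symplectically on its fibers, and dominant rational maps*
$$f_t:Y_t\dashrightarrow Y_t$$
*of degree $9$ commuting with $G$, such that for all $t$ outside a countable set*
$$\mathrm{NS}(Y_t)^G=\mathbb Z h,\qquad h^2=16,\qquad f_t^*h=5h .$$

The arithmetic form of the question has the same answer.

**Theorem 2.** *There is a number field $k_0$ such that, over every number field $k\supset k_0$, there exists a K3 surface $X$ with $\mathrm{Pic}(X)\simeq\mathbb Z$ and a dominant rational self-map of degree $9$ defined over $k$.*

Over $k$, such a surface has neither a genus one fibration nor a Kummer structure, and its automorphism group is finite. We know of no earlier example. The nearest classical one is the diagonal quartic $ax^4+by^4+cz^4+dw^4=0$. Richmond's self-maps of that surface are defined once $abcd$ is a square, but the surface then has genus one fibrations over the ground field, see [LML].

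We do not settle the conjecture over $\mathbb C$, since the surfaces in Theorem 2 have geometric Picard number $19$. Nor do we settle the case of a smooth sextic, since $G$ is symplectic. The theorems do show that neither problem can be solved by an argument valid for Picard number one over every field of characteristic zero, or for every finite group.

Here is the idea of the construction. The map of a Kummer surface induced by an isogeny is branched along the sixteen exceptional curves, so it seems able to deform only if these curves do. We choose sixteen other smooth rational curves $B_j$, and one connected component of the preimage of each. Near that component, and only there, we replace the deformation of the target by its flop along $B_j$. This changes the class of each branch curve from $e$ to $e+B_j$. The new classes survive in a deformation which destroys all thirty-two curves. The flop is that of Atiyah [Ati] and Burns–Rapoport [BR]. The curves $B_j$ come from the four elliptic curves used by Hirzebruch in [Hir].

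The paper is organized as follows. Section 2 collects standard facts on families of K3 surfaces. In Section 3 we prove the deformation result. In Section 4 we apply it to Hirzebruch's arrangement and prove Theorem 1. Section 5 contains the proof of Theorem 2.

## 2. Notations and definitions

Except in Section 5, we work with complex manifolds. We denote by $\Delta$ a disc with coordinate $t$, which we shrink whenever needed.

### 2.1. Families of K3 surfaces

A *deformation* of a compact surface $Y$ is a smooth proper family $\mathcal Y\to\Delta$ with an identification $Y_0=Y$. We identify the groups $H^2(Y_t,\mathbb Z)$, $H^2(\mathcal Y,\mathbb Z)$ and $H^2(Y,\mathbb Z)$. If $Y$ is a K3 surface, we write $\omega_t\in H^2(Y,\mathbb C)$ for a generator of $H^{2,0}(Y_t)$ depending holomorphically on $t$. We use the following facts, see [Huy, Chapter 6].

(a) Every germ of holomorphic map from $\Delta$ to the period domain sending $0$ to $[\omega_0]$ is the period map of a deformation of $Y$. Two deformations with the same period map are related by a unique isomorphism inducing the identity on $Y$. In particular, a finite group of automorphisms of $Y$ fixing every $[\omega_t]$ acts on $\mathcal Y$ over $\Delta$.

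(b) A smooth rational curve $e\subset Y$ with $e\cdot\omega_t=0$ for all $t$ extends to a unique divisor of $\mathcal Y$ which is smooth over $\Delta$. Indeed, the line bundle $\mathcal O_Y(e)$ extends to $\mathcal Y$, and it has $h^0=1$ and $h^1=h^2=0$.

### 2.2. Flops

Let $B\subset Y$ be a smooth rational curve such that $t\mapsto B\cdot\omega_t$ has a simple zero at $0$. Its normal bundle in $\mathcal Y$ is then $\mathcal O(-1)^{\oplus2}$. The *flop* of $\mathcal Y$ along $B$ is another deformation $\mathcal Y_B$ of $Y$, with an isomorphism
$$\mathcal Y\setminus B\simeq\mathcal Y_B\setminus B$$
over $\Delta$ which is the identity on $Y\setminus B$. Since $B$ has codimension two, it induces an isomorphism $H^2(\mathcal Y,\mathbb Z)\simeq H^2(\mathcal Y_B,\mathbb Z)$. On $H^2(Y,\mathbb Z)$ this isomorphism is the reflection
$$s_B(x)=x+(x\cdot B)B .$$
For these facts, see [Ati] and [BR].

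### 2.3. Simple maps

Let $f:X\dashrightarrow Y$ be a dominant meromorphic map between K3 surfaces. Let $\nu:\tilde X\to X$ be the blow-up of its indeterminacy points, with exceptional curves $R_1,\dots,R_n$. We call $f$ *simple* if $\varphi=f\circ\nu$ is a finite holomorphic map which sends each $R_q$ isomorphically onto a smooth curve. The curves $\varphi(R_q)$ need not be distinct.

The pull-back of the $2$-form of $Y$ is a $2$-form on $\tilde X$, so the ramification divisor of $\varphi$ is $\sum R_q$. Thus $\varphi$ is a local isomorphism outside $\bigcup R_q$.

Let $x\in R_q$, and let $(u,w)$ be coordinates at $\varphi(x)$ with $\varphi(R_q)=\{w=0\}$. Then $\varphi^*u$ and an equation $z$ of $R_q$ are coordinates at $x$. The function $\varphi^*w$ vanishes on $\{z=0\}$, and its derivative with respect to $z$ is $z$ times a unit. After multiplying $z$ by a unit, we therefore have
$$\varphi(u,z)=(u,z^2).\tag{2.1}$$

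## 3. Deformations of simple maps

### 3.1. The statement

Let $f:X\dashrightarrow Y$ be a simple map of degree $d$. Let $B_1,\dots,B_m$ be smooth rational curves on $Y$, none of them a branch curve. Suppose that we are given smooth irreducible curves $\Gamma_1,\dots,\Gamma_m$ on $\tilde X$ such that:

1. each $\Gamma_j$ is a connected component of $\varphi^{-1}(B_j)$;
2. the curves $\Gamma_j$ are pairwise disjoint;
3. each $R_q$ meets exactly one of them, say $\Gamma_{j(q)}$, and $\varphi(R_q)\cdot B_{j(q)}=1$.

Let $r_j$ be the degree of $\Gamma_j\to B_j$. The divisor $\varphi^*B_j$ is reduced, so condition (1) gives
$$\Gamma_j^2=\Gamma_j\cdot\varphi^*B_j=-2r_j.\tag{3.1}$$

**Proposition 3.** *Let $\mathcal Y$ be a deformation of $Y$ such that each $B_j\cdot\omega_t$ has a simple zero at $t=0$ and*
$$\big(\varphi(R_q)+B_{j(q)}\big)\cdot\omega_t=0\quad\text{for all }q\text{ and }t .$$
*Then there are a deformation $\mathcal X$ of $X$ and, for $t\ne0$, simple maps $f_t:X_t\dashrightarrow Y_t$ of degree $d$. The blow-ups $\tilde X_t$ form a deformation of $\tilde X$, and the maps $\varphi_t:\tilde X_t\to Y_t$ satisfy*
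$$\varphi_t^*x=\varphi^*x+\sum_j(x\cdot B_j)\,\Gamma_j\qquad\text{for }x\in H^2(Y,\mathbb C).\tag{3.2}$$
*Suppose moreover that a finite group acts on $X$ and on $\mathcal Y/\Delta$, that $f$ is equivariant, and that the curves $\Gamma_j$ are permuted. Then the action on $X$ extends to $\mathcal X/\Delta$ and the maps $f_t$ are equivariant.*

### 3.2. Construction of the family

We write $\mathcal Y_j$ for the flop of $\mathcal Y$ along $B_j$.

*The branch divisors.* Let $j=j(q)$. The class of $\varphi(R_q)$ in $\mathcal Y_j$ corresponds in $\mathcal Y$ to
$$s_{B_j}(\varphi(R_q))=\varphi(R_q)+B_j ,$$
which is orthogonal to every $\omega_t$. By 2.1(b), the curve $\varphi(R_q)$ extends to a divisor $\mathcal C_q\subset\mathcal Y_j$ which is smooth over $\Delta$.

*The open cover.* Let $K_j$ be the union of $\Gamma_j$ and the curves $R_q$ which meet it. By (2) and (3), the compact sets $K_j$ are pairwise disjoint and their union contains the ramification locus. By (3), each $R_q\subset K_j$ meets $\varphi^{-1}(B_j)$ in a single point, and this point lies on $\Gamma_j$. Hence $K_j$ is disjoint from the closed set $\varphi^{-1}(B_j)\setminus\Gamma_j$.

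To each point $x\in\tilde X$ we attach a small neighborhood $V_x$ and a threefold, called its *target*.

- If $x$ lies in no $K_j$, then $V_x$ meets no $K_j$ and the target is $\mathcal Y$.
- If $x\in K_j$, then $V_x$ meets neither $\varphi^{-1}(B_j)\setminus\Gamma_j$ nor any $K_i$ with $i\neq j$, and the target is $\mathcal Y_j$.

We also require that $V_x$ meets $R_q$ only if $x\in R_q$.

*The charts.* We now define a smooth family $\mathcal V_x\to\Delta$ with central fiber $V_x$, together with a map over $\Delta$ to the target which extends $\varphi$.

If $x\notin\bigcup R_q$, we may suppose that $\varphi$ identifies $V_x$ with an open subset of $Y$. We take for $\mathcal V_x$ a neighborhood of that subset in the target.

If $x\in R_q$, we choose coordinates $(u,w,t)$ on the target with $\mathcal C_q=\{w=0\}$, and coordinates $(u,z)$ on $V_x$ as in (2.1). We take $\mathcal V_x=V_x\times\Delta$ with the map
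$$(u,z,t)\longmapsto(u,z^2,t).\tag{3.3}$$

*The gluing.* We claim that, as germs along $V_x\cap V_y$, the families $\mathcal V_x$ and $\mathcal V_y$ are related by a unique isomorphism which is the identity on the central fiber and commutes with the maps to the targets.

Suppose first that the two targets differ. Then $V_x\cap V_y$ meets no $K_j$. It also misses $\varphi^{-1}(B_j)$ whenever $\mathcal Y_j$ is one of the two targets. So both targets are identified with $\mathcal Y$ near $\varphi(V_x\cap V_y)$, and both charts map to $\mathcal Y$ by local isomorphisms. This proves the claim in that case.

If the targets agree, the same argument applies outside $\bigcup R_q$. Near a point of $R_q$, let $(u,w,t)$ and $(u',w',t)$ be the two systems of coordinates. We have $w'=\varepsilon w$ for a unit $\varepsilon$. The required isomorphism is given by
$$u'=u'(u,z^2,t),\qquad z'=z\sqrt{\varepsilon(u,z^2,t)},$$
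where the square root is determined by its value at $t=0$. This proves the claim.

By uniqueness, these isomorphisms satisfy the cocycle condition. Since $\tilde X$ is compact, finitely many slightly shrunken charts glue, over a smaller disc, to a deformation $\tilde{\mathcal X}$ of $\tilde X$. It comes with a holomorphic map
$$\Phi:\tilde{\mathcal X}\setminus\bigcup_j\Gamma_j\longrightarrow\mathcal Y,$$
which extends near $K_j$ to a holomorphic map $\Phi_j$ with values in $\mathcal Y_j$.

For $t\ne0$, the restriction $\varphi_t:\tilde X_t\to Y_t$ is defined everywhere and has discrete fibers, so it is finite. The divisors $\{z=0\}$ glue to families $R_{q,t}$ of $(-1)$-curves, and $\varphi_t$ maps $R_{q,t}$ isomorphically onto the fiber of $\mathcal C_q$ over $t$. Contracting these families gives a deformation $\mathcal X$ of $X$. Its fibers are K3 surfaces, and the induced maps $f_t$ are simple.

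Finally, a group as in the statement permutes the sets $K_j$, the flops $\mathcal Y_j$ and the divisors $\mathcal C_q$. It therefore transforms the charts into charts of the same kind. By the uniqueness in the claim, it acts on $\tilde{\mathcal X}$ and $\Phi$ is equivariant. The action descends to $\mathcal X$.

### 3.3. The action on cohomology

It remains to prove (3.2) and to compute the degree. The curves $\Gamma_j$ have codimension two in $\tilde{\mathcal X}$. Hence $\Phi^*x$ extends to a unique class
$$\tilde x\in H^2(\tilde{\mathcal X},\mathbb C)=H^2(\tilde X,\mathbb C),$$
and this class equals $\varphi_t^*x$ for $t\ne0$. It agrees with $\varphi^*x$ on $\tilde X\setminus\bigcup\Gamma_j$, so that
$$\tilde x=\varphi^*x+\sum_j c_j\Gamma_j$$
for some numbers $c_j$.

Near $\Gamma_j$, the class $\tilde x$ is the pull-back by $\Phi_j$ of the class on $\mathcal Y_j$ corresponding to $x$. By Section 2.2,
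$$\tilde x\cdot\Gamma_j=r_j\,s_{B_j}(x)\cdot B_j=-r_j\,(x\cdot B_j).$$
On the other hand, (3.1) gives $\tilde x\cdot\Gamma_j=r_j(x\cdot B_j)-2r_jc_j$. Therefore $c_j=x\cdot B_j$, which is (3.2). It follows that
$$\tilde x^2=d\,x^2+\sum_j\big(2r_jc_j^2-2r_jc_j^2\big)=d\,x^2 ,$$
so $\varphi_t$ has degree $d$. This completes the proof of Proposition 3. $\square$

## 4. Hirzebruch's four elliptic curves

### 4.1. Thirty-two curves on a Kummer surface

Let $\zeta$ be a root of $\zeta^2-\zeta+1$. Set $\mathcal O=\mathbb Z[\zeta]$ and $A=\mathbb C^2/\mathcal O^2$. Let $Z_1,\dots,Z_4\subset A$ be the elliptic curves through the origin with directions
$$v_1=(0,1),\quad v_2=(1,0),\quad v_3=(1,1),\quad v_4=(\zeta,1).$$
Any two of these vectors have a unit determinant. Hence the sum map $Z_i\times Z_{i'}\to A$ is an isomorphism for $i\ne i'$.

Consider the sixteen curves $Z_i+a$ with $a\in A[2]$, four in each direction. Two of them with different directions meet transversally in a single point, which lies in $A[2]$. Each curve contains four points of $A[2]$, and each point of $A[2]$ lies on four curves.

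Let $\hat A$ be the blow-up of $A$ at $A[2]$, and let $Y=\hat A/\pm1$ be the Kummer surface. We denote its sixteen exceptional curves by $e_a$, for $a\in A[2]$. The curves $Z_i+a$ give sixteen pairwise disjoint smooth rational curves $B_1,\dots,B_{16}$ on $Y$. We have $e_a\cdot B_j=1$ if $a$ lies on the elliptic curve defining $B_j$, and $e_a\cdot B_j=0$ otherwise. Set
$$H=\sum_jB_j+\sum_ae_a,\qquad D=\sum_jB_j-\sum_ae_a .$$
Then
$$H\cdot e_a=H\cdot B_j=2,\qquad D\cdot e_a=6,\qquad D\cdot B_j=-6,\tag{4.1}$$
so that $H^2=64$, $D^2=-192$ and $H\cdot D=0$.

**Lemma 4.** *The curves $e_a$ and $B_j$ span $\mathrm{NS}(Y)_{\mathbb Q}$, which has dimension $20$. The class $h=H/2$ is integral and primitive.*

*Proof.* The projection $A\to A/Z_i$ induces an elliptic fibration on $Y$. Its fiber class is
$$F_i=2B_j+\sum_{e_a\cdot B_j=1}e_a ,$$
where $B_j$ is any of the four curves with direction $v_i$. We have $F_i\cdot e_a=0$, $F_i^2=0$ and $F_i\cdot F_{i'}=2$ for $i\ne i'$. So the four classes $F_i$ and the sixteen classes $e_a$ have a non-degenerate intersection matrix. Since $h^{1,1}(Y)=20$, the first assertion follows.

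Adding the four expressions for $F_i$ shows that $\sum e_a$ is divisible by $2$. Adding all sixteen expressions gives $\sum B_j=2\sum F_i-2\sum e_a$. Hence $h$ is integral. It is primitive because $h\cdot e_a=1$. $\square$

### 4.2. The group $G$

The matrices
$$g_1=\zeta\begin{pmatrix}0&\zeta\\1&0\end{pmatrix},\qquad g_2=\zeta^{-1}\begin{pmatrix}1&-\zeta\\1&-1\end{pmatrix}$$
belong to $\mathrm{SL}_2(\mathcal O)$. The traces of $g_1$, $g_2$ and $g_1g_2$ vanish, so $g_1$ and $g_2$ generate a quaternion group of order $8$. They act on the curves $Z_1,\dots,Z_4$ by the permutations $(1\,2)(3\,4)$ and $(1\,4)(2\,3)$.

Let $G\subset\mathrm{Aut}(Y)$ be generated by $g_1$, $g_2$ and the translations by $A[2]$. It is a finite $2$-group, and it fixes the $2$-form $\omega$ of $Y$. It acts transitively on the curves $e_a$ and on the curves $B_j$. Averaging over $G$ and using Lemma 4, we obtain
$$\mathrm{NS}(Y)^G_{\mathbb Q}=\mathbb QH\oplus\mathbb QD.\tag{4.2}$$

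### 4.3. Multiplication by $\sqrt{-3}$

Let $\theta=2\zeta-1$, so that $\theta^2=-3$. Multiplication by $\theta$ is an isogeny of $A$ of degree $9$, and it is the identity on $A[2]$. It therefore induces a map $f_0:Y\dashrightarrow Y$ of degree $9$ which commutes with $G$ and satisfies $f_0^*\omega=-3\omega$.

**Lemma 5.** *The map $f_0$ is simple and has $64$ indeterminacy points. The strict transforms $\Gamma_j$ of the curves $B_j$ under the blow-up of these points satisfy conditions (1)–(3) of Section 3.1, with $r_j=3$.*

*Proof.* Let $\hat A'$ be the blow-up of $A$ at $\theta^{-1}(A[2])=A[2]\oplus A[\theta]$. The isogeny lifts to an étale map $\hat A'\to\hat A$.

The quotient $\tilde X=\hat A'/\pm1$ is the blow-up of $Y$ at the images of the points $a+p$, where $a\in A[2]$ and $p\in A[\theta]\setminus\{0\}$. There are $16\cdot 8/2=64$ such images. The induced map $\varphi:\tilde X\to Y$ is finite, and it sends the exceptional curve $R_q$ over $a+p$ isomorphically onto $e_a$. Thus $f_0$ is simple.

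Let $Z=Z_i+a$. The isogeny maps $Z$ onto itself with degree $3$, and $\theta^{-1}(Z)$ is the disjoint union of $Z$ and two of its translates. This proves (1), with $r_j=3$. Condition (2) holds because the curves $B_j$ are disjoint.

We have $\mathcal O/\theta=\mathbb F_3$ and $\zeta\equiv-1$ modulo $\theta$. So the reductions of $v_1,\dots,v_4$ span the four lines of $\mathbb F_3^2$. Consequently every nonzero $p\in A[\theta]$ lies on exactly one $Z_i$. As $2$ and $3$ are coprime, $a+p$ then lies on exactly one of the sixteen elliptic curves, namely $Z_i+a$. The corresponding curve $B_j$ satisfies $e_a\cdot B_j=1$. This proves (3). $\square$

Let $\nu:\tilde X\to Y$ be the blow-up. In accordance with (3.2), we set
$$P(x)=\varphi^*x+\sum_j(x\cdot B_j)\Gamma_j .$$
The next lemma is the reason why the deformed maps are again self-maps.

**Lemma 6.** *One has $P(x)=-3\,\nu^*x$ for all $x$ in the span of $\omega$, $\bar\omega$ and $D$.*

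*Proof.* For $\omega$ and $\bar\omega$, this follows from $f_0^*\omega=-3\omega$ and $\omega\cdot B_j=0$.

By (4.1), we have $P(D)=\varphi^*D-6\sum\Gamma_j$. The curve $\tilde e_a=\nu^{-1}(e_a)$ is mapped isomorphically onto $e_a$ by $\varphi$, and it meets four of the curves $\Gamma_j$ transversally, once each. Using (4.1) and $\Gamma_j^2=-6$, we find
$$\begin{aligned}
P(D)\cdot R_q&=6-6=0,\\
P(D)\cdot\tilde e_a&=6-24=-18,\\
P(D)\cdot\Gamma_j&=-18+36=18 .
\end{aligned}$$
The first equality shows that $P(D)=\nu^*D'$ for some $D'\in\mathrm{NS}(Y)$. The other two show that $D'$ and $-3D$ have the same intersection numbers with all the curves $e_a$ and $B_j$. By Lemma 4, $D'=-3D$. $\square$

### 4.4. The dynamical systems $(Y_t,f_t)$

*Proof of Theorem 1.* Define
$$\omega_t=\omega+tD+\frac{96\,t^2}{\omega\cdot\bar\omega}\,\bar\omega .$$
Since $D^2=-192$, we have $\omega_t^2=0$. By 2.1(a), this is the period map of a deformation $\mathcal Y$ of $Y$. The period map is not constant, so the family is not isotrivial. The group $G$ fixes $\omega_t$, so it acts on $\mathcal Y/\Delta$, symplectically on each fiber. The class $h$ is orthogonal to $\omega_t$ and has square $16$, so every $Y_t$ is projective.

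By (4.1),
$$B_j\cdot\omega_t=-6t,\qquad(e_a+B_j)\cdot\omega_t=0 .$$
By Lemma 5, we may therefore apply Proposition 3 to $f_0$. We obtain a second deformation $\mathcal X$ of $Y$ with an action of $G$, and equivariant maps $f_t:X_t\dashrightarrow Y_t$ of degree $9$ for $t\ne0$.

The class $\varphi_t^*\omega_t$ spans $H^{2,0}(\tilde X_t)$. By (3.2) and Lemma 6,
$$\varphi_t^*\omega_t=P(\omega_t)=-3\,\nu^*\omega_t .$$
Hence $\mathcal X$ and $\mathcal Y$ have the same period map. By 2.1(a), there is a unique isomorphism $\mathcal X\simeq\mathcal Y$ inducing the identity on $Y$, and by uniqueness it commutes with $G$. Through it, $f_t$ becomes a self-map of $Y_t$ of degree $9$ commuting with $G$. This map is rational because $Y_t$ is projective.

For an integral class $x$, the polynomial $t\mapsto x\cdot\omega_t$ vanishes identically exactly when $x\in\mathrm{NS}(Y)\cap D^\perp$. So for $t$ outside a countable set containing $0$,
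$$\mathrm{NS}(Y_t)=\mathrm{NS}(Y)\cap D^\perp .$$
This lattice has rank $19$. By (4.2) and Lemma 4, its $G$-invariant part is $\mathbb Zh$.

For such $t$, the class $f_t^*h=\nu_*P(h)$ is algebraic and $G$-invariant, hence a multiple of $h$. We have $h\cdot e_a=1$ and
$$\nu_*P(h)\cdot e_a=\Big(\varphi^*h+\sum_j\Gamma_j\Big)\cdot\tilde e_a=1+4=5 .$$
Therefore $f_t^*h=5h$. $\square$

**Remark 7.** For $t\neq 0$, the branch locus of $f_t$ consists of $64$ smooth rational curves of degree $2$ with respect to $h$. Their classes are the sums $e_a+B_j$ with $e_a\cdot B_j=1$, and they add up to $8h$. None of the classes $e_a$, $B_j$ or $F_i$ remains algebraic.

## 5. Descent to number fields

We use two known theorems.

- (André [And]; see also Maulik–Poonen [MP, Theorem 1.1].) Let $\mathcal S\to T$ be a smooth projective morphism with connected fibers, where $T$ is an irreducible variety over $\overline{\mathbb Q}$. Then some fiber over a point of $T(\overline{\mathbb Q})$ has the same Picard number as the geometric generic fiber.
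- (Shafarevich; see [NSW, Theorem 9.6.1].) Every finite solvable group is a Galois group over every number field.

*Proof of Theorem 2.* Choose $t$ outside the countable set of Theorem 1. The surface $Y_t$, the action of $G$ and the graph of $f_t$ are defined over a finitely generated $\overline{\mathbb Q}$-subalgebra of $\mathbb C$. After localizing this algebra, we obtain a smooth projective family of K3 surfaces over an irreducible variety $T$ over $\overline{\mathbb Q}$. Each fiber has an action of $G$ and an equivariant rational self-map of degree $9$.

Let $(S,f)$ be a fiber over $\overline{\mathbb Q}$ with the same Picard number as $Y_t$. Specialization of Néron–Severi groups is injective and $G$-equivariant. It is therefore an isomorphism after tensoring with $\mathbb Q$, and $\mathrm{NS}(S)^G$ has rank one.

Let $k_0$ be a number field over which $S$, $f$, the elements of $G$ and a basis of $\mathrm{NS}(S)$ are all defined. Let $k\supset k_0$ be a number field. Since $G$ is a $2$-group, there is a continuous surjection
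$$\chi:\mathrm{Gal}(\bar k/k)\to G .$$
We view $\chi$ as a cocycle with values in $\mathrm{Aut}(S)$, and we let $X$ be the corresponding twist of the model of $S$ over $k$. It is a projective K3 surface over $k$.

The map $f$ is defined over $k$ and commutes with $G$. It thus commutes with the twisted Galois action, and descends to a self-map of $X$ of degree $9$.

The twisted Galois action on $\mathrm{Pic}(X_{\bar k})=\mathrm{NS}(S)$ is the action through $\chi$. Hence $\mathrm{Pic}(X)$ embeds in $\mathrm{NS}(S)^G\simeq\mathbb Z$. It is nonzero because $X$ is projective, and so $\mathrm{Pic}(X)\simeq\mathbb Z$. $\square$
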